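# Large deviations for closed-loop Nash equilibria without the master equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symmetric $n$-player stochastic differential games with idiosyncratic and common noise. We prove that the empirical measures of arbitrary closed-loop Nash equilibria satisfy a large deviation principle as soon as the mean field equilibrium is unique from every initial condition. The data are bounded and regular in the state, but only continuous in the measure. No master equation or monotonicity is assumed. Conditionally on the common noise, the principle is a full one, with a good rate function. If uniqueness fails somewhere, we still find the exact exponential rate at every flow that meets the set of non-uniqueness only at a null set of times. When the master equation does have a smooth solution, we also prove dimension-free concentration conditionally on the common noise.

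## 1. Introduction

*Description of the model.* Each of $n$ players steers a state in $\mathbb R^d$,
$$
dX^i_t=b(X^i_t,m^n_t,\alpha^i_t)\,dt+\sigma\,dB^i_t+\sigma_0\,dW_t,\qquad m^n_t=\frac1n\sum_{j=1}^n\delta_{X^j_t}, \tag{1.1}
$$
and seeks to minimize
$$
\mathbb E\Big[\int_0^Tf(X^i_t,m^n_t,\alpha^i_t)\,dt+g(X^i_T,m^n_T)\Big]. \tag{1.2}
$$
The Brownian motions $B^1,\dots,B^n,W$ are independent, $\sigma$ is invertible, and the initial states are i.i.d. with law $\mu_0$. Strategies are closed-loop, so each player reacts to the states of all the others.

Delarue, Lacker and Ramanan [8] studied the large deviations of the equilibrium flow $m^n$. Following Cardaliaguet, Delarue, Lasry and Lions [4], they assumed that the master equation has a classical solution with bounded derivatives up to second order in the measure. For $\sigma_0=0$ they proved a large deviation principle (LDP) and concentration inequalities. For $\sigma_0\ne0$ they proved a weak LDP.

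The law of large numbers has since been freed from the master equation by Lacker [15], Lacker and Le Flem [16], and Djete [11]. Uniqueness of the weak mean field equilibrium suffices for it. By contrast, the general LDPs known to us for diffusion games still rest on the master equation. In particular, the open-loop result of Luo and Tangpi [17] requires a Lipschitz solution. The recent sharp propagation of chaos of Arnese and Lacker [2] requires a smooth one.

*Main results and strategy of proof.* We show that uniqueness suffices for the LDP too.

1. If the mean field equilibrium is unique from every initial condition, then $m^n$ satisfies a full LDP with a good rate function, conditionally on almost every path of $W$ (Theorem 3.1). Only continuity in the measure is required of the data. This is new even for $\sigma_0=0$.
2. Without global uniqueness, the same rate is exact at every flow along which uniqueness holds at almost every time (Theorem 3.2). The non-unique regime was left open in [8, Section 8].
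3. Under precisely the assumptions of [8], for large $n$, every player stays within $C/n$ of its McKean–Vlasov approximation, almost surely (Theorem 3.3). This gives the conditional concentration that was out of reach in [8, Remark 5.7], as well as the conditional LDP. An $L^\infty$ comparison of this kind was obtained by Bayraktar and Kolliopoulos [3] for one-dimensional states without common noise.

The proofs in [4, 8] compare the value of player $i$ with the solution of the master equation. We compare it instead with the value $V_t$ of an *outsider*, who faces the random flow $m^n$ but does not influence it. The error is controlled by the part of $V$ that is driven by $B^i$. These parts are orthogonal, so the *sum* of the $n$ errors is bounded by a single variance. Uniqueness makes this variance small, conditionally on any past, and Khas'minskii's lemma turns that into a superexponential estimate.

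The principle that few players can be influential is familiar from economics [1], and averaging over players is central to [15]. We also use the doubling argument of Gyöngy and Krylov [13], and we freeze the drift as Dawson and Gärtner do [6].

*Required assumptions and examples.* The first two results need bounded data with $\lfloor d/2\rfloor+6$ derivatives in the finite-dimensional variables. These hypotheses do not contain those of [8], which are treated by the third result. Section 7 gives monotone games with no classical or Lipschitz solution of the master equation, and a game with several equilibria.

*Organization of the paper.* Sections 2 and 3 contain the setting and the statements. Section 4 develops the main estimates, and Section 5 deduces the LDP. Section 6 treats the case of a smooth master equation. Sections 7 and 8 contain examples and open problems.

## 2. Nash equilibria and mean field equilibria

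### 2.1. Notation and model inputs

After the change of variables $x\mapsto\sigma^{-1}x$, we take $\sigma$ to be the identity. Let $\mathcal P$ be the space of probability measures on $\mathbb R^d$ with a finite first moment, with the Wasserstein metric $\mathcal W_1$. Put $\mathcal X=C([0,T];\mathcal P)$, with the uniform metric $\mathbf d$, and $\mathcal C^d=C([0,T];\mathbb R^d)$.

We write $m\oplus z$ for the image of $m$ under $x\mapsto x+z$, and $\mathcal R$ for relative entropy. The support of the law of $\sigma_0W$ is the closed subspace
$$\mathcal S=\{\sigma_0w:\ w\text{ continuous},\ w_0=0\}\subset\mathcal C^d.$$
Constants $C$ do not depend on $n$. Filtrations are completed and made right-continuous.

Set $k=\lfloor d/2\rfloor+3$ and $\rho(y)=\exp(-\sqrt{1+|y|^2})$, so that $|D\rho|+|D^2\rho|\le C\rho$. Let $\mathsf E$ be the Hilbert space with norm
$$\|u\|^2=\sum_{|a|\le k}\int_{\mathbb R^d}|\partial^au|^2\rho\,dy.$$
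Sobolev's inequality on unit balls gives
$$
\rho(y)\,\|u\|^2_{C^{2,1/4}(B(y,1))}\le C\|u\|^2,\qquad y\in\mathbb R^d. \tag{2.1}
$$
For $j>k$, a closed ball of $W^{j,\infty}(\mathbb R^d)$ is a compact convex subset of $\mathsf E$. On such a ball, convergence in $\mathsf E$ is equivalent to pointwise convergence, and also to locally uniform convergence of all derivatives of order less than $j$.

The action space $A$ is Polish, and $b,f,g$ are Borel. The Hamiltonian is
$$H(x,m,p)=\inf_{a\in A}\,[\,b(x,m,a)\cdot p+f(x,m,a)\,].$$
We assume that it has a Borel minimizer $\hat\alpha(x,m,p)$. We write $\hat b(x,m,p)$ and $\hat f(x,m,p)$ for $b$ and $f$ evaluated at this minimizer.

### 2.2. Assumptions

The next assumption is in force everywhere except in Sections 3.2 and 6.

**Assumption R.**

1. The functions $b,f,g$ are bounded.
2. The functions $g(\cdot,m)$ and $H(\cdot,m,\cdot)$ are of class $C^{k+3}$. Their derivatives up to this order are bounded uniformly in $(x,m)$ and locally uniformly in $p$.
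3. The functions $g(x,\cdot)$ and $H(x,\cdot,p)$ are continuous on $\mathcal P$.
4. $\int e^{\lambda|x|}\mu_0(dx)<\infty$ for all $\lambda>0$.

Since $H$ is differentiable in $p$, every minimizer $a$ satisfies $b(x,m,a)=D_pH(x,m,p)$. In particular $\hat b=D_pH$, and this function is jointly continuous by the Arzelà–Ascoli theorem. It is bounded and locally Lipschitz in $p$. Hence, for all $p$ and for $p'$ in a bounded set,
$$
|\hat b(x,m,p)-\hat b(x,m,p')|\le C|p-p'|. \tag{2.2}
$$

### 2.3. The $n$-player game

Let $(Y^1,\dots,Y^n,W)$ be the coordinates on path space. Under a reference law $\mathbb P_0^n$ they are independent Brownian motions, with $Y^i_0\sim\mu_0$ and $W_0=0$. Put $X^i=Y^i+\sigma_0W$.

A strategy is a progressively measurable $A$-valued function of the path of $(X^1,\dots,X^n,W)$. Given a profile of strategies, set $\beta^i_t=b(X^i_t,m^n_t,\alpha^i_t)$. The profile induces the law with density
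$$
\exp\Big(\sum_i\int_0^T\beta^i_t\cdot dY^i_t-\frac12\sum_i\int_0^T|\beta^i_t|^2dt\Big) \tag{2.3}
$$
with respect to $\mathbb P_0^n$. Under this law, (1.1) holds with $dB^i=dY^i-\beta^i\,dt$. Every martingale is its initial value plus a stochastic integral against $(B^1,\dots,B^n,W)$.

A profile is a *Nash equilibrium* if no player can lower (1.2) by changing strategy alone. The Markovian equilibria built from the Nash system, as in [4, 8], are of this kind. See [16, Section 2.3] for a comparison of strategy classes, and [14] for existence.

For each $n$ we fix any Nash equilibrium, not necessarily symmetric or Markovian. We denote its law by $\mathbb P^n$, and its conditional law given $W=w$ by $\mathbb P^{n,w}$.

### 2.4. The mean field game

Consider a filtered probability space carrying continuous adapted processes $W$ and $\mu$ on $[t,T]$, where $\mu$ takes values in $\mathcal P$. Put
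$$G=g(\cdot+\sigma_0W_T,\mu_T),\qquad \mathsf H_s[u]=H(\cdot+\sigma_0W_s,\mu_s,Du(\cdot)).$$
The following lemma, proved in Section 4.1, solves the stochastic Hamilton–Jacobi equation in the environment $\mu$.

**Lemma 2.1.** *Up to modification, there is a unique progressively measurable process $V$, bounded in $W^{k+3,\infty}$, such that*
$$
V_s=\mathbb E[\Xi_s\mid\mathcal F_s],\qquad \Xi_s:=e^{(T-s)\Delta/2}G+\int_s^Te^{(r-s)\Delta/2}\,\mathsf H_r[V_r]\,dr. \tag{2.4}
$$
*It takes values in a closed ball $\mathsf K$ of $W^{k+3,\infty}$ that depends only on the data. Moreover,*
$$
M_s=V_s+\int_t^s\Big(\tfrac12\Delta V_r+\mathsf H_r[V_r]\Big)dr \tag{2.5}
$$
*is a bounded $\mathsf E$-valued martingale.*

The associated optimal drift is
$$\bar\beta_s(y)=\hat b(y+\sigma_0W_s,\mu_s,DV_s(y)).$$

**Definition 2.2.** A *mean field equilibrium from $(t,m)$* is a pair $(W,\mu)$ as above, on a standard Borel filtered space, with the following properties. The process $W$ is a Brownian motion in the filtration, with $W_t=0$. Almost surely, $\eta_s=\mu_s\oplus(-\sigma_0W_s)$ solves, in the sense of distributions,
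$$
\partial_s\eta_s=\tfrac12\Delta\eta_s-\operatorname{div}(\bar\beta_s\eta_s),\qquad \eta_t=m. \tag{2.6}
$$
The *uniqueness set* $\mathcal U$ consists of those $(t,m)\in(0,T)\times\mathcal P$ for which any two equilibria from $(t,m)$, on the same filtered space and with the same $W$, coincide.

This is the stochastic mean field game system of [4], except that the filtration may be larger than that of $W$. Uniqueness is therefore meant among weak equilibria, even when $\sigma_0=0$.

We show in Section 4.3 that equilibria exist from every $(t,m)\in(0,T)\times\mathcal P$. We also show that, on $\mathcal U$, the function $U(t,\cdot,m):=\mathbb E[V_t]$ is independent of the choice of equilibrium and is continuous in $(t,m)$. Define
$$
\tilde b(t,x,m)=\hat b(x,m,D_xU(t,x,m)). \tag{2.7}
$$

## 3. Statements of main results

### 3.1. Large deviations

Let $\mathcal X_{\mathcal U}$ be the set of $\nu\in\mathcal X$ such that $(t,\nu_t)\in\mathcal U$ for almost every $t$. For $\nu\in\mathcal X_{\mathcal U}$ and $\phi\in\mathcal S$, let $P^{\nu,\phi}$ be the law on $\mathcal C^d$ of the solution of
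$$X_t=X_0+\int_0^t\tilde b(s,X_s,\nu_s)\,ds+B_t+\phi_t,\qquad X_0\sim\mu_0.$$
The drift is bounded and Lipschitz in $x$, so this law is well defined. Set
$$
I_\phi(\nu)=\inf\{\mathcal R(Q\,|\,P^{\nu,\phi}):\ Q_t=\nu_t\text{ for all }t\},\qquad J(\nu)=\inf_{\phi\in\mathcal S}I_\phi(\nu). \tag{3.1}
$$
These are the rate functions of [8], written in entropy form; see [8, Section 6.4].

**Theorem 3.1.** *Suppose Assumption R holds and $\mathcal U=(0,T)\times\mathcal P$.*

1. *For almost every $w$, the flows $m^n$ satisfy under $\mathbb P^{n,w}$ the full LDP on $\mathcal X$, with speed $n$ and good rate function $I_{\sigma_0w}$.*
2. *Under $\mathbb P^n$ they satisfy the weak LDP with rate function $J$. If $\sigma_0=0$, this LDP is full and $J=I_0$ is good.*

The theorem follows from a local statement that needs no global uniqueness.

**Theorem 3.2.** *Suppose Assumption R holds. For almost every $w$, simultaneously for all $\nu\in\mathcal X_{\mathcal U}$,*
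$$
\begin{aligned}
-I_{\sigma_0w}(\nu)&=\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac1n\log\mathbb P^{n,w}\big(\mathbf d(m^n,\nu)<\delta\big)\\
&=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\mathbb P^{n,w}\big(\mathbf d(m^n,\nu)<\delta\big).
\end{aligned}
$$
*The same holds with $\mathbb P^n$ and $J$ in place of $\mathbb P^{n,w}$ and $I_{\sigma_0w}$.*

### 3.2. Concentration inequalities in the presence of common noise

Here we replace Assumption R by the hypotheses of [8].

**Assumption M.** Assumption A of [8] holds, together with its Assumption B or B'. We use the following parts of them, in which $p^*\in[1,2]$ and measures carry the metric $\mathcal W_{p^*}$.

1. The function $\hat b$ is Lipschitz.
2. The Nash system, recalled in (6.2), has a classical solution $(v^{n,i})_i$. It has at most quadratic growth, and its gradient has at most linear growth.
3. The master equation has a classical solution $U$. The derivative $D_xU$ is Lipschitz in $(x,m)$, and $D_xU$, $D_mU$, $D_xD_mU$, $D^2_mU$ are bounded.
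4. Either (B) $\hat f$ is uniformly Lipschitz in $p$, or (B') $U$ and the $v^{n,i}$ are bounded and $|\hat f(x,m,p)-\hat f(x,m,p')|\le C(1+|p|+|p'|)|p-p'|$.

Define $\tilde b$ by (2.7) with this $U$, and write $m^n_{\boldsymbol x}$ for the empirical measure of $\boldsymbol x\in(\mathbb R^d)^n$. Let $\boldsymbol X$ be the equilibrium state process, whose $i$th drift is $\hat b(x_i,m^n_{\boldsymbol x},D_{x_i}v^{n,i})$. Let $\overline{\boldsymbol X}$ have the same initial states and noises, and $i$th drift $\tilde b(t,x_i,m^n_{\boldsymbol x})$.

**Theorem 3.3.** *Under Assumption M there are $C$ and $n_0$ such that, for $n\ge n_0$,*
$$
\sup_{i,t,\boldsymbol x}\big|D_{x_i}v^{n,i}(t,\boldsymbol x)-D_xU(t,x_i,m^n_{\boldsymbol x})\big|\le\frac Cn,
\qquad \max_i\|X^i-\overline X^i\|_\infty\le\frac Cn\quad\text{a.s.}
$$

Thus the probability estimated in [8, Theorem 4.3] is zero once $\epsilon\ge C/n$. The order of the first bound is optimal, because at $t=T$ the difference equals $n^{-1}D_mg(x_i,m^n_{\boldsymbol x},x_i)$.

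On $(\mathcal C^d)^n$, write $\|\boldsymbol x\|_{n,p}=(\sum_i\|x^i\|_\infty^p)^{1/p}$.

**Corollary 3.4.** *Suppose Assumption M holds.*

1. *Suppose $\mathcal W_2^2(\mu_0,\cdot)\le C\,\mathcal R(\cdot\,|\,\mu_0)$. There is $c>0$ such that, for all $n\ge n_0$, all $a>0$, and all $\Phi$ that are $1$-Lipschitz for $\|\cdot\|_{n,2}$,*
$$\mathbb P\big(\Phi(\boldsymbol X)-\mathbb E[\Phi(\boldsymbol X)\mid W]>a\ \big|\ W\big)\le2e^{-ca^2}\quad\text{a.s.}$$
2. *Suppose $p^*=1$ and $\int e^{\kappa|x|^2}d\mu_0<\infty$ for some $\kappa>0$. Then the same holds for $\|\cdot\|_{n,1}$, with the bound $2e^{-ca^2/n}$.*
3. *If $p^*=1$ and R(4) holds, then the conclusion of Theorem 3.1(1) holds.*

## 4. Main estimates

### 4.1. Proof of Lemma 2.1

For a process $u$ bounded in $W^{k+3,\infty}$, let $\mathcal Tu$ be the optional projection of the process $\Xi$ in (2.4), computed with $u$ in place of $V$. Put
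$$N_j(u)=\sup_se^{-\lambda(T-s)}\operatorname*{ess\,sup}\|D^ju_s\|_\infty.$$

The function $H$ is uniformly Lipschitz in $p$, and $|H(x,m,p)|\le C(1+|p|)$. For $2\le j\le k+3$, the derivative $D^{j-1}\mathsf H_s[u]$ equals $D_pH\cdot D^ju$ plus terms controlled by $Du,\dots,D^{j-1}u$. Also $\|De^{r\Delta/2}h\|_\infty\le Cr^{-1/2}\|h\|_\infty$. For large $\lambda$ these facts give
$$N_j(\mathcal Tu)\le\tfrac12N_j(u)+c_j\quad(1\le j\le k+3),\qquad N_1(\mathcal Tu-\mathcal Tu')\le\tfrac12N_1(u-u').$$
Here $c_j$ depends only on the data and on bounds for $N_1(u),\dots,N_{j-1}(u)$. In addition,
$$N_0(\mathcal Tu)\le C(1+N_1(u)),\qquad N_0(\mathcal Tu-\mathcal Tu')\le CN_1(u-u').$$
By induction on $j$, the Picard iterates started from $0$ stay in a fixed ball $\mathsf K$. They converge to the unique fixed point.

Finally, $\Xi_s=G+\int_s^T(\frac12\Delta\Xi_r+\mathsf H_r[V_r])\,dr$. Condition on $\mathcal F_s$ and use the tower property to replace $\Delta\Xi_r$ by $\Delta V_r$. This shows that (2.5) is a martingale. ∎

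### 4.2. Comparison with an outsider

Apply Lemma 2.1 on $[0,T]$ under $\mathbb P^n$, with $\mu=m^n$. This defines $V=V^n$ and $\bar\beta$. By martingale representation, $V$ has a continuous version in $\mathsf E$, and
$$
dV_t=-\Big(\tfrac12\Delta V_t+\mathsf H_t[V_t]\Big)dt+\sum_{j=1}^n\zeta^j_t\cdot dB^j_t+\zeta^0_t\cdot dW_t, \tag{4.1}
$$
where the components of each $\zeta^j$ take values in $\mathsf E$. Define
$$
e^i_t=\beta^i_t-\bar\beta_t(Y^i_t),\qquad
\mathcal E_t=\sum_{i=1}^n\rho(Y^i_t)|e^i_t|^2,\qquad
\Pi^n_t=\mathbb E\Big[\int_t^T\sum_{j=1}^n\|\zeta^j_s\|^2ds\ \Big|\ \mathcal F_t\Big].
$$
We take $\Pi^n$ continuous. Note that it omits $\zeta^0$. Since $M$ is bounded, the Itô isometry gives $\Pi^n\le C$.

**Theorem 4.1.** *There is a constant $C_0$ such that, for every $n$ and every stopping time $\tau\le T$,*
$$
\mathbb E\Big[\int_\tau^T\mathcal E_t\,dt\ \Big|\ \mathcal F_\tau\Big]\le C_0\Pi^n_\tau. \tag{4.2}
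$$
*Consequently, for every $\epsilon>0$,*
$$
\mathbb E\exp\Big(\frac{\Lambda^n_\epsilon}{2C_0\epsilon}\Big)\le2,\qquad\text{where }\ \Lambda^n_\epsilon=\int_0^T\mathbf 1_{\{\Pi^n_t\le\epsilon\}}\,\mathcal E_t\,dt. \tag{4.3}
$$

No uniqueness is assumed here, and $\mathcal E$ is a sum over the players, not an average.

*Proof. Step 1: the equilibrium condition.* Fix $i$. Put $f_t=f(X^i_t,m^n_t,\alpha^i_t)$ and
$$y_t=\mathbb E\Big[\int_t^Tf_s\,ds+g(X^i_T,m^n_T)\ \Big|\ \mathcal F_t\Big].$$
This process is bounded, and we may write
$$dy_t=-f_t\,dt+\sum_jZ^j_t\cdot dB^j_t+Z^0_t\cdot dW_t.$$
Choose a version of $Z^i$ that is predictable for the uncompleted filtration, and let player $i$ deviate to $\hat\alpha(X^i,m^n,Z^i)$. The new law $\mathbb P'$ is equivalent to $\mathbb P^n$ and agrees with it on $\mathcal F_0$. Only the drift of $Y^i$ changes. By Girsanov's theorem, the cost of player $i$ changes by
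$$\mathbb E'\int_0^T\big[H(X^i_t,m^n_t,Z^i_t)-\beta^i_t\cdot Z^i_t-f_t\big]\,dt.$$
The stochastic integrals that arise are true martingales, because the density and the variables $\int|Z^j|^2dt$ have moments of all orders.

The integrand is nonpositive, so the Nash property forces it to vanish. Hence, almost everywhere,
$$
f_t=H(X^i_t,m^n_t,Z^i_t)-\beta^i_t\cdot Z^i_t,\qquad \beta^i_t=\hat b(X^i_t,m^n_t,Z^i_t). \tag{4.4}
$$

*Step 2: proof of (4.2).* Put
$$r_t=y_t-V_t(Y^i_t),\qquad p_t=DV_t(Y^i_t),\qquad q_t=Z^i_t-p_t.$$
Then $r$ and $p$ are bounded, and $r_T=0$.

By (2.1), the map $(u,y)\mapsto u(y)$ is $C^2$ on $\mathsf E\times\mathbb R^d$, with derivatives that are uniformly continuous on bounded sets. Itô's formula in Hilbert space [5, Chapter 4] therefore applies. With all fields evaluated at $Y^i_t$, it gives
$$
\begin{aligned}
d[V_t(Y^i_t)]={}&\big[\beta^i_t\cdot p_t-H(X^i_t,m^n_t,p_t)+\operatorname{div}\zeta^i_t\big]dt\\
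&+p_t\cdot dB^i_t+\sum_j\zeta^j_t\cdot dB^j_t+\zeta^0_t\cdot dW_t.
\end{aligned}
$$
Only $\zeta^i$ enters the drift, because $Y^i$ is driven by $B^i$ alone. By (4.4), the drift of $r$ is
$$H(X^i_t,m^n_t,p_t)-H(X^i_t,m^n_t,Z^i_t)+\beta^i_t\cdot q_t-\operatorname{div}\zeta^i_t.$$
Its absolute value is at most $C|q_t|+|\operatorname{div}\zeta^i_t|$. The coefficient of $dB^i$ in $dr$ is $q_t-\zeta^i_t$.

It follows that the drift of $\rho(Y^i_t)r_t^2$ is at least
$$\rho(Y^i_t)\Big[|q_t-\zeta^i_t|^2-C|r_t|\big(|q_t|+|\zeta^i_t|+|\operatorname{div}\zeta^i_t|\big)-Cr_t^2\Big].$$
By Young's inequality and (2.1), this is at least
$$\tfrac14\rho(Y^i_t)|q_t|^2-C_1\rho(Y^i_t)r_t^2-C\|\zeta^i_t\|^2.$$
The martingale part is square integrable, again by (2.1). Integrating $e^{C_1t}\rho(Y^i_t)r_t^2$ from $\tau$ to $T$ and using $r_T=0$, we get
$$\mathbb E\Big[\int_\tau^T\rho(Y^i_t)|q_t|^2dt\ \Big|\ \mathcal F_\tau\Big]\le C\,\mathbb E\Big[\int_\tau^T\|\zeta^i_t\|^2dt\ \Big|\ \mathcal F_\tau\Big].$$
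By (2.2) and (4.4), $|e^i_t|\le C|q_t|$. Summing over $i$ proves (4.2).

*Step 3: proof of (4.3).* Fix $t$, and let $\tau$ be the first time $s\ge t$ at which $\Pi^n_s\le\epsilon$. Since $\Pi^n$ is continuous and $\Pi^n_T=0$, we have $\tau\le T$ and $\Pi^n_\tau\le\epsilon$. So (4.2) gives
$$\mathbb E\Big[\int_t^T\mathbf 1_{\{\Pi^n_s\le\epsilon\}}\mathcal E_s\,ds\ \Big|\ \mathcal F_t\Big]\le C_0\epsilon.$$
As in Khas'minskii's lemma, write $(\Lambda^n_\epsilon)^l$ as $l!$ times an integral over ordered times, and condition successively. This yields $\mathbb E(\Lambda^n_\epsilon)^l\le l!\,(C_0\epsilon)^l$. Summing the exponential series proves (4.3). ∎

### 4.3. The role of uniqueness

Take two standard Borel filtered spaces, each carrying a Brownian motion $W$ on $[t,T]$ with $W_t=0$. We *glue* them by identifying the two Brownian motions and making the spaces conditionally independent given $W$. Then, for bounded $\xi$ on the first space,
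$$
\mathbb E[\xi\mid\mathcal F^1_s\vee\mathcal F^2_s]=\mathbb E[\xi\mid\mathcal F^1_s]. \tag{4.5}
$$
To see this, let $\xi_l$ be bounded and $\mathcal F^l_s$-measurable. Then $\mathbb E[\xi\xi_1\xi_2]=\mathbb E[\xi\xi_1\mathbb E[\xi_2|W]]$. The variable $\mathbb E[\xi_2|W]$ depends only on $W$ up to time $s$, so it is $\mathcal F^1_s$-measurable, and (4.5) follows.

Gluing therefore preserves martingales and preserves (2.4). In particular, any two equilibria from a point of $\mathcal U$ coincide after gluing. This shows that $\mathbb E[V_t]$ does not depend on the choice of equilibrium.

**Proposition 4.2.** *There are events $\Omega_n$ with $\mathbb P^n(\Omega_n)=1$ and the following property. Suppose $n_j\to\infty$, $t_j\to t\in(0,T)$, $\omega_j\in\Omega_{n_j}$, and*
$$m^{n_j}_{t_j}(\omega_j)\to m\ \text{ in }\mathcal P,\qquad z_j:=\sigma_0W_{t_j}(\omega_j)\to z.$$
*Then an equilibrium from $(t,m)$ exists. If $(t,m)\in\mathcal U$, then*
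$$
\Pi^{n_j}_{t_j}(\omega_j)\to0,\qquad V^{n_j}_{t_j}(\omega_j)\to U(t,\cdot+z,m)\ \text{ in }\mathsf E. \tag{4.6}
$$

*Proof. Step 1: conditioning.* Fix a rational time $s$, and consider the regular conditional law of $\mathbb P^n$ given the path up to time $s$. For almost every $\omega$, the following hold under this law:

- the increments of $(B^1,\dots,B^n,W)$ after $s$ form a Brownian motion;
- (2.4) and (4.1) hold on $[s,T]$, with deterministic initial value $V_s(\omega)$;
- the expectation of $\int_s^T\sum_{i\ge1}\|\zeta^i_r\|^2dr$ is $\Pi^n_s(\omega)$, and that of $\int_s^T\mathcal E_r\,dr$ is at most $C$.

Let $\Omega_n$ be the set of $\omega$ for which this is true at all rational times, $\Pi^n$ is continuous, and $V^n$ is continuous with values in $\mathsf K$. By continuity we may assume that each $t_j$ is rational. We work under the conditional law attached to $(t_j,\omega_j)$.

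Replace $W$ by $W-W_{t_j}$ and $Y^i$ by $Y^i+z_j$, and translate $V$ and $\zeta$ accordingly. As $z_j$ is bounded, this changes the weight $\rho$ and the norm of $\mathsf E$ only by bounded factors. We may thus assume $W_{t_j}=0$ and $z=0$.

Let $\eta$ be the empirical flow of the $Y^i$. Glue the conditioned system to a copy of itself, whose processes we mark with primes. Extend $(W,\eta,V,\eta',V')$ as constants to $[0,t_j]$.

*Step 2: tightness.* The initial measures converge in $\mathcal P$, and the drifts are bounded. So the variables $\sup_s|Y^i_s|$ are uniformly integrable on average over $i$. Also, the modulus of continuity of $\eta$ at scale $h$ is at most $Ch$ plus the average of the moduli of the $B^i$. Hence the laws of $\eta$ are tight in $\mathcal X$.

The process $V$ is the sum of a bounded martingale and a uniformly Lipschitz process. Orthogonality of martingale increments gives $\mathbb E\int_0^{T-h}\|V_{s+h}-V_s\|^2ds\le Ch$. Therefore
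$$\mathbb E\int_0^T\!\!\int_0^T\frac{\|V_s-V_r\|^2}{|s-r|^{3/2}}\,dr\,ds\le C.$$
Since $V$ takes values in the compact set $\mathsf K$, its laws are tight in $L^2([0,T];\mathsf E)$.

Pass to a subsequence along which $(W,\eta,V,\eta',V')$ converges in law. Give the limit the filtration generated by the restrictions of all five processes to $[0,s]$.

*Step 3: identification.* The maps $(z,m)\mapsto g(\cdot+z,m)$, $(z,m,u)\mapsto H(\cdot+z,m,Du)$ and $u\mapsto\Delta u$, with $u\in\mathsf K$, are pointwise continuous and bounded in $W^{k+1,\infty}$. They are therefore continuous into $\mathsf E$. The same is true after applying the heat semigroup. So all the functionals used below are bounded and continuous.

Let $t<s<s'\le T$, and let $\psi$ be a bounded continuous function of the five processes restricted to $[0,s]$. For large $j$, (2.4) and (4.5) give
$$\mathbb E\Big[\psi\int_s^{s'}(V_r-\Xi_r)\,dr\Big]=0.$$
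Moreover, $\psi$ is independent of the increments of $W$ after $s$. Both properties pass to the limit. Thus, in the limit, $W$ is a Brownian motion on $[t,T]$, and (2.4) holds at almost every time. Modifying $V$ at a null set of times does not change $\Xi$, so we may assume that (2.4) holds at all times.

For $\varphi\in C_c^\infty(\mathbb R^d)$, Itô's formula gives, before the limit,
$$
\langle\eta_s-\eta_{t_j},\varphi\rangle-\int_{t_j}^s\langle\eta_r,\tfrac12\Delta\varphi+\bar\beta_r\cdot D\varphi\rangle\,dr
=\frac1{n_j}\sum_i\int_{t_j}^sD\varphi(Y^i_r)\cdot(e^i_r\,dr+dB^i_r).
$$
We have $|D\varphi|^2\le C_\varphi\rho$ and $\mathbb E\int\mathcal E_r\,dr\le C$. So the right side is $O(n_j^{-1/2})$ in $L^2$, and (2.6) holds in the limit.

The same arguments apply to the primed processes. We have obtained two equilibria from $(t,m)$, on one filtered space and with the same $W$.

*Step 4: conclusion.* Suppose $(t,m)\in\mathcal U$. In the limit $\eta=\eta'$, and then $V=V'$ by Lemma 2.1. Consequently the variables
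$$\Gamma_j=G-G'+\int_{t_j}^T\Big(\tfrac12\Delta(V_s-V'_s)+\mathsf H_s[V_s]-\mathsf H'_s[V'_s]\Big)ds$$
satisfy $\mathbb E\|\Gamma_j\|^2\to0$.

On the other hand, $V_{t_j}=V'_{t_j}$, so (4.1) gives
$$\Gamma_j=\sum_i\int_{t_j}^T\zeta^i\cdot dB^i-\sum_i\int_{t_j}^T\zeta'^{\,i}\cdot dB'^{\,i}+\int_{t_j}^T(\zeta^0-\zeta'^{\,0})\cdot dW.$$
The processes $B^i$, $B'^{\,i}$ and $W$ are independent Brownian motions in the glued filtration. Hence $\mathbb E\|\Gamma_j\|^2\ge2\Pi^{n_j}_{t_j}(\omega_j)$, which proves the first limit in (4.6). For the second,
$$V^{n_j}_{t_j}(\omega_j)=\mathbb E[\Xi_{t_j}]\longrightarrow\mathbb E[\Xi_t]=U(t,\cdot,m).$$
Every subsequence has a further subsequence along which this argument applies. So (4.6) holds along the whole sequence. ∎

For $t>0$, the law of $(X^1_t,\dots,X^n_t,W_t)$ has full support. Thus every $(t,m)\in(0,T)\times\mathcal P$ arises in Proposition 4.2, with $z=0$. Equilibria therefore exist from every such point.

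To prove that $U$ is continuous, let $(t_j,m_j)\to(t,m)$ in $\mathcal U$. By the proposition, we can choose $n_j\ge j$ and $\omega_j\in\Omega_{n_j}$ such that $(m^{n_j}_{t_j},\sigma_0W_{t_j},V^{n_j}_{t_j})(\omega_j)$ is within $1/j$ of $(m_j,0,U(t_j,\cdot,m_j))$. A second application gives $U(t_j,\cdot,m_j)\to U(t,\cdot,m)$ in $\mathsf E$.

## 5. Large deviations of the empirical measure

We use Sanov's theorem in the form proved in [18]. Let $P$ be a law on a separable Banach space such that $\int e^{\lambda\|x\|}dP<\infty$ for all $\lambda$. Then the empirical measures of i.i.d. samples from $P$ satisfy the LDP for $\mathcal W_1$, with good rate function $\mathcal R(\cdot\,|\,P)$. The space of measures is Polish, so they are also exponentially tight.

### 5.1. Comparison with independent particles

Call a path $w$ *regular* if it has the following two properties.

- For every $n$, $\mathbb P^{n,w}(\Omega_n)=1$, and $\mathbb P^{n,w}$ is given by (2.3) with $W$ frozen at $w$. In particular, the $B^i$ are independent Brownian motions under $\mathbb P^{n,w}$.
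- For every rational $\epsilon>0$ and all large $n$,
$$\mathbb E^{n,w}\exp\big(\Lambda^n_\epsilon/(2C_0\epsilon)\big)\le n^2. \tag{5.1}$$

The first property holds for almost every $w$ by Fubini's theorem. So does the second, by (4.3), Markov's inequality and the Borel–Cantelli lemma.

Fix $\nu\in\mathcal X_{\mathcal U}$ and $\phi\in\mathcal S$, and put $\gamma_t(y)=\tilde b(t,y+\phi_t,\nu_t)$. Let $\mathbb Q^n$ be the law under which the $Y^i$ are i.i.d. diffusions with drift $\gamma$ and initial law $\mu_0$, independent of the Brownian motion $W$.

We treat two cases together. Either $(\mathsf P^n,\mathsf Q^n)=(\mathbb P^n,\mathbb Q^n)$, or both laws are conditioned on $W=w$, where $w$ is regular and $\phi=\sigma_0w$. All drifts are bounded. So Girsanov's theorem and the Cauchy–Schwarz inequality give, for every event $E$,
$$
\mathsf P^n(E)\le e^{Cn}\,\mathsf Q^n(E)^{1/2},\qquad \mathsf Q^n(E)\le e^{Cn}\,\mathsf P^n(E)^{1/2}. \tag{5.2}
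$$
Let $\eta^n$ be the empirical flow of the $Y^i$, and put
$$N_\delta(\phi)=\{\mathbf d(m^n,\nu)<\delta,\ \|\sigma_0W-\phi\|_\infty<\delta\}.$$

**Proposition 5.1.** *For all $a,L>0$ there is $\delta>0$ such that, for all large $n$ and all events $E\subset N_\delta(\phi)$,*
$$\mathsf P^n(E)\le e^{an}\mathsf Q^n(E)+e^{-Ln},\qquad \mathsf Q^n(E)\le e^{an}\mathsf P^n(E)+e^{-Ln}.$$

*Proof.* Write $N_\delta=N_\delta(\phi)$ and $S_n=\sum_i\int_0^T|\beta^i_t-\gamma_t(Y^i_t)|^2dt$. We first show that, for every $\theta>0$,
$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\mathsf P^n\big(N_\delta\cap\{S_n>\theta n\}\big)=-\infty. \tag{5.3}
$$

Let $\epsilon\in(0,1)$ be rational. Since $e^i$ is bounded,
$$|e^i_t|^2\le\epsilon^{-1/2}\mathbf 1_{\{\Pi^n_t\le\epsilon\}}\rho(Y^i_t)|e^i_t|^2+C\mathbf 1_{\{\Pi^n_t>\epsilon\}}+C\mathbf 1_{\{\rho(Y^i_t)<\sqrt\epsilon\}}.$$
On $N_1$, the first moments of $\eta^n_t$ are bounded in terms of $\nu$ and $\phi$. So Markov's inequality gives $\eta^n_t(\rho<\sqrt\epsilon)\le C/|\log\epsilon|$. Therefore, on $N_1$,
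$$
\frac{S_n}n\le\frac{2\Lambda^n_\epsilon}{n\sqrt\epsilon}+\frac C{|\log\epsilon|}+CR^n_\epsilon, \tag{5.4}
$$
where
$$R^n_\epsilon=\int_0^T\Big(\mathbf 1_{\{\Pi^n_t>\epsilon\}}+\langle\eta^n_t,|\bar\beta_t-\gamma_t|^2\rangle\Big)dt.$$

Take any sequences $n_j\to\infty$, $\delta_j\to0$ and $\omega_j\in\Omega_{n_j}\cap N_{\delta_j}$. For almost every $t$, Proposition 4.2 applies with $t_j=t$, $m=\nu_t$ and $z=\phi_t$. Along $\omega_j$ it gives $\Pi^{n_j}_t\to0$, and $\bar\beta_t\to\gamma_t$ locally uniformly. The measures $\eta^{n_j}_t(\omega_j)$ converge, so they are tight. By bounded convergence, $R^{n_j}_\epsilon(\omega_j)\to0$. In other words,
$$\sup_{\Omega_n\cap N_\delta}R^n_\epsilon\longrightarrow0\qquad\text{as }(n,\delta)\to(\infty,0).$$

Choose $\epsilon$ small, then $\delta$ small and $n$ large, so that the last two terms of (5.4) sum to at most $\theta/2$. Then $S_n>\theta n$ forces $\Lambda^n_\epsilon>\theta n\sqrt\epsilon/4$. By (4.3) or (5.1),
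$$\mathsf P^n\big(N_\delta\cap\{S_n>\theta n\}\big)\le n^2\exp\Big(-\frac{\theta n}{8C_0\sqrt\epsilon}\Big).$$
As $\epsilon$ is arbitrarily small, (5.3) follows.

Now consider the log-likelihood ratio
$$\ell_n=\log\frac{d\mathsf P^n}{d\mathsf Q^n}=\sum_i\int_0^T\big(\beta^i_t-\gamma_t(Y^i_t)\big)\cdot dB^i_t+\frac{S_n}2.$$
For $\theta\le a$, the exponential martingale inequality gives
$$\mathsf P^n(|\ell_n|>an,\ S_n\le\theta n)\le2e^{-na^2/(8\theta)}.$$
Combining this with (5.3) and letting $\theta\to0$, we obtain
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\mathsf P^n\big(N_\delta\cap\{|\ell_n|>an\}\big)=-\infty.$$
By (5.2), the same holds for $\mathsf Q^n$. To conclude, split $E$ according to whether $|\ell_n|\le an$. ∎

### 5.2. Proof of Theorem 3.2

By Sanov's theorem and the contraction principle, $\eta^n$ satisfies an LDP on $\mathcal X$ under $\mathsf Q^n$, with a good rate function. The value of this rate function at the flow $\eta_t=\nu_t\oplus(-\phi_t)$ is $I_\phi(\nu)$. Moreover,
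$$\{\mathbf d(\eta^n,\eta)<\delta/2\}\cap\{\|\sigma_0W-\phi\|_\infty<\delta/2\}\subset N_\delta(\phi)\subset\{\mathbf d(\eta^n,\eta)<2\delta\}.$$
The two events on the left are independent under $\mathsf Q^n$. The second has a positive probability that does not depend on $n$. Hence
$$
\lim_{\delta\downarrow0}\liminf_n\frac1n\log\mathsf Q^n(N_\delta(\phi))=\lim_{\delta\downarrow0}\limsup_n\frac1n\log\mathsf Q^n(N_\delta(\phi))=-I_\phi(\nu). \tag{5.5}
$$
By Proposition 5.1, (5.5) also holds for $\mathsf P^n$. In the conditional case, this is the first assertion of the theorem. In the unconditional case, taking the supremum over $\phi$ gives the lower bound $-J(\nu)$.

It remains to prove the unconditional upper bound. Inequality (5.2) is also valid with $\gamma=0$. Together with Sanov's theorem, it shows that
$$
\eta^n\text{ is exponentially tight under }\mathbb P^n,\text{ and under }\mathbb P^{n,w}\text{ for regular }w. \tag{5.6}
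$$

Fix a real $c<J(\nu)$. Choose a compact set $\mathcal K\subset\mathcal X$ with $\mathbb P^n(\eta^n\notin\mathcal K)\le e^{-cn}$ for large $n$. Let $\mathcal K'\subset\mathcal C^d$ be the compact set of paths $t\mapsto\int x\,d(\nu_t-\xi_t)$ with $\xi\in\mathcal K$. Note that $\sigma_0W_t=\int x\,d(m^n_t-\eta^n_t)$. So, on the event $\{\eta^n\in\mathcal K,\ \mathbf d(m^n,\nu)<\delta\}$, the path $\sigma_0W$ lies within $\delta$ of $\mathcal K'$.

For each $\phi\in\mathcal S$ there is $\delta_\phi>0$ with
$$\limsup_n\frac1n\log\mathbb P^n(N_{\delta_\phi}(\phi))\le-c.$$
Finitely many of the open balls $B(\phi,\delta_\phi)$ cover $\mathcal K'\cap\mathcal S$. Since $\mathcal K'$ is compact and $\mathcal S$ is closed, for small $\delta$ these balls also cover every point of $\mathcal S$ within $\delta$ of $\mathcal K'$. Take $\delta$ smaller than all their radii. A union bound gives
$$\limsup_n\frac1n\log\mathbb P^n(\mathbf d(m^n,\nu)<\delta)\le-c.$$
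Let $c\uparrow J(\nu)$. ∎

### 5.3. Proof of Theorem 3.1

Here $\mathcal X_{\mathcal U}=\mathcal X$. Equality of the two local limits at every point implies the weak LDP [9, Theorem 4.1.11]. Under $\mathbb P^{n,w}$, the flow $m^n$ is a fixed translate of $\eta^n$, so it is exponentially tight by (5.6). A weak LDP together with exponential tightness is a full LDP with a good rate function [9, Lemma 1.2.18]. If $\sigma_0=0$, then $m^n=\eta^n$, and the same argument applies under $\mathbb P^n$. ∎

## 6. Proofs of concentration inequalities

Assumption M is in force in this section. We write $D_j$ for $D_{x_j}$, $D$ for the full gradient on $(\mathbb R^d)^n$, and $v^i$ for $v^{n,i}$. Put
$$\hat b_j(p)=\hat b(x_j,m^n_{\boldsymbol x},p),\qquad \hat f_j(p)=\hat f(x_j,m^n_{\boldsymbol x},p),\qquad p_j=D_xU(t,x_j,m^n_{\boldsymbol x}).$$

### 6.1. Proof of Theorem 3.3

Let $\bar{\mathcal L}$ be the generator of $\overline{\boldsymbol X}$, and let $\bar P_{t,s}$ be its transition operators. The drift of $\overline{\boldsymbol X}$ is Lipschitz for the Euclidean norm, uniformly in $n$. We claim that, for bounded Borel $h$,
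$$
|\bar P_{t,s}h(\boldsymbol x)-\bar P_{t,s}h(\boldsymbol x')|\le C(s-t)^{-1/2}\|h\|_\infty|\boldsymbol x-\boldsymbol x'|. \tag{6.1}
$$
This is a standard coupling estimate. Start $\overline{\boldsymbol X}$ from $\boldsymbol x$ at time $t$. The process $\overline{\boldsymbol X}_r+\frac{s-r}{s-t}(\boldsymbol x'-\boldsymbol x)$ starts from $\boldsymbol x'$ and meets $\overline{\boldsymbol X}$ at time $s$. It solves the same equation with an extra drift of size at most $C|\boldsymbol x-\boldsymbol x'|/(s-t)$. Girsanov's theorem and Pinsker's inequality then give (6.1).

The Nash system can be written as
$$
(\partial_t+\bar{\mathcal L})v^i+\sum_j\big(\hat b_j(D_jv^j)-\hat b_j(p_j)\big)\cdot D_jv^i+\hat f_i(D_iv^i)=0, \tag{6.2}
$$
with $v^i(T,\boldsymbol x)=g(x_i,m^n_{\boldsymbol x})$.

The functions $u^i(t,\boldsymbol x)=U(t,x_i,m^n_{\boldsymbol x})$ have the same terminal values. By the chain rule and the master equation [7, Propositions 2.1 and 4.1],
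$$
|D_ju^i-\mathbf 1_{\{i=j\}}p_i|\le\frac Cn,\qquad |r^i|\le\frac Cn,\qquad\text{where } r^i:=(\partial_t+\bar{\mathcal L})u^i+\hat f_i(p_i). \tag{6.3}
$$

*Step 1: a solution close to $u$.* For $z=(z^i_j)_{i,j\le n}$ with $z^i_j\in\mathbb R^d$, put $|z|_*=\max_i(\sum_j|z^i_j|^2)^{1/2}$ and
$$F^i(z)=\sum_j\big(\hat b_j(D_ju^j+z^j_j)-\hat b_j(p_j)\big)\cdot(D_ju^i+z^i_j)+\hat f_i(D_iu^i+z^i_i)-\hat f_i(p_i)+r^i.$$
Then $u+\chi$ solves (6.2) exactly when $(\partial_t+\bar{\mathcal L})\chi^i+F^i(D\chi)=0$ and $\chi(T,\cdot)=0$.

By (6.3), $|F^i(0)|\le C/n$. On the ball $\{|z|_*\le n^{-1/2}\}$ we have
$$\sum_j|D_ju^i+z^i_j|\le C,\qquad |\hat b_j(D_ju^j+z^j_j)-\hat b_j(p_j)|\le Cn^{-1/2}.$$
Also $\sum_j|z^i_j-z'^{\,i}_j|\le\sqrt n\,|z-z'|_*$. Hence, on this ball,
$$|F^i(z)-F^i(z')|\le C|z-z'|_*,$$
with $C$ independent of $n$.

Let $\pi$ project each $z^i\in(\mathbb R^d)^n$ onto the Euclidean ball of radius $n^{-1/2}$. For a bounded measurable field $z(t,\boldsymbol x)$, define
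$$\chi^i(t,\cdot)=\int_t^T\bar P_{t,s}\big[F^i(\pi z)(s,\cdot)\big]\,ds.$$
By (6.1), the map $z\mapsto D\chi$ is a $\frac12$-contraction for the norm $\operatorname{ess\,sup}e^{-\lambda(T-t)}|z(t,\boldsymbol x)|_*$, for some $\lambda$ independent of $n$. It sends $0$ to a field of size at most $C/n$. Its fixed point therefore satisfies $|D\chi|_*\le C/n$.

For $n\ge n_0$ we have $C/n\le n^{-1/2}$, so the projection is inactive. By interior parabolic regularity, $\chi\in W^{1,2}_{q,\mathrm{loc}}$ for all finite $q$. Thus $\tilde v=u+\chi$ solves (6.2) almost everywhere. The function $\chi$ is bounded, and $\tilde v$ has a bounded gradient.

*Step 2: $\tilde v=v$.* We use the energy argument of [4, 7]. In this step constants may depend on $n$.

Put $h^i=v^i-\tilde v^i$, and start the equilibrium dynamics from any $(t,\boldsymbol x)$. By the Itô–Krylov formula and (6.2), the drift of $h^i(s,\boldsymbol X_s)$ is bounded in absolute value by
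$$C_n\sum_j|Dh^j|+c\,|Dh^i|^2.$$
Its quadratic variation grows at rate at least $|Dh^i|^2$.

In case (B) we have $c=0$, and we take $\psi(r)=r^2$. In case (B') the $h^i$ are bounded, and we take $\psi(r)=\cosh(\lambda r)-1$ with $\lambda>4c$. In both cases $(\psi')^2\le C_n\psi$ on the range of the $h^i$.

Young's inequality now shows that, for large $C'_n$, the process $e^{C'_ns}\sum_i\psi(h^i(s,\boldsymbol X_s))$ is a local submartingale. Its supremum is integrable, since $h$ has polynomial growth and the drift of $\boldsymbol X$ has linear growth. It is nonnegative and vanishes at time $T$. Hence $h(t,\boldsymbol x)=0$.

*Step 3: conclusion.* Steps 1 and 2, together with (6.3), give the first bound of the theorem. The $i$th drift functions of $\boldsymbol X$ and $\overline{\boldsymbol X}$ therefore differ by at most $C/n$ everywhere. Gronwall's lemma, applied to $\max_i|X^i_t-\overline X^i_t|$, gives the second bound. ∎

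### 6.2. Proof of Corollary 3.4

Fix the path of $W$. By Gronwall's lemma, the map $(X^i_0,B^i)_{i\le n}\mapsto\overline{\boldsymbol X}$ is Lipschitz for the $\ell^2$ product norms, uniformly in $n$ and $W$. If $p^*=1$, the same holds for the $\ell^1$ product norms.

Wiener measure $\mathbb W$ satisfies the quadratic transport inequality for the supremum norm, and a Gaussian moment implies the $\mathcal W_1$ transport inequality [10]. We tensorize these inequalities and pass to concentration, as in [12] and [8, Theorems 5.1 and 5.2]. This gives
$$\mathbb P\big(\Phi(\overline{\boldsymbol X})-\mathbb E[\Phi(\overline{\boldsymbol X})\mid W]>a\ \big|\ W\big)\le e^{-c_1a^2/s_n},$$
where $s_n=1$ in case (1) and $s_n=n$ in case (2).

In both cases Theorem 3.3 gives $|\Phi(\boldsymbol X)-\Phi(\overline{\boldsymbol X})|\le C$ almost surely. This proves (1) and (2) for $a\ge4C$, with any $c\le c_1/4$. For $a<4C$ the claimed bounds exceed $1$ if $c$ is small enough.

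For (3), fix $\phi=\sigma_0w$. Given a flow $\nu$, a point $x_0$ and a path $\omega$ with $\omega_0=0$, let $\Theta^\nu(x_0,\omega)$ be the solution of
$$x_t=x_0+\int_0^t\tilde b(s,x_s,\nu_s)\,ds+\omega_t+\phi_t.$$
For a law $Q$ of $(x_0,\omega)$ with a finite first moment, let $\Psi(Q)$ be the unique flow $\nu$ that equals the marginal flow of $\Theta^\nu$ under $Q$. The map $\Psi$ is Lipschitz by Gronwall's lemma. The empirical flow of $\overline{\boldsymbol X}$ is $\Psi(\frac1n\sum_i\delta_{(X^i_0,B^i)})$.

By Sanov's theorem and the contraction principle, this flow satisfies the LDP with good rate function
$$\nu\longmapsto\inf\{\mathcal R(Q\,|\,\mu_0\otimes\mathbb W):\ \Psi(Q)=\nu\}.$$
This equals $I_\phi(\nu)$, because $\Theta^\nu$ is a homeomorphism onto $\mathcal C^d$ that carries $\mu_0\otimes\mathbb W$ to $P^{\nu,\phi}$. For almost every $w$, the flow $m^n$ is almost surely within $C/n$ of the flow of $\overline{\boldsymbol X}$. So it satisfies the same LDP. ∎

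## 7. Examples

### 7.1. Monotone games

Call $F$ *monotone* if $\int(F(x,m)-F(x,m'))\,d(m-m')\ge0$ for all $m,m'$.

**Proposition 7.1.** *Suppose Assumption R holds, $H(x,m,p)=H_0(x,p)+F(x,m)$, and $F$ and $g$ are monotone. Then $\mathcal U=(0,T)\times\mathcal P$, so Theorem 3.1 applies.*

*Proof.* This is the Lasry–Lions argument. Take two equilibria $(\eta,V)$ and $(\eta',V')$ from $(t,m)$, on the same space and with the same $W$. Test (2.6) pathwise against $\Xi'$, take expectations, and use (2.4). This gives
$$\mathbb E\langle\eta_T,G'\rangle-\mathbb E\langle m,V'_t\rangle=\mathbb E\int_t^T\langle\eta_s,\bar\beta_s\cdot DV'_s-\mathsf H'_s[V'_s]\rangle\,ds.$$
The three other pairings of $\eta,\eta'$ with $V,V'$ satisfy the same identity.

Suppressing the space variable, put
$$\mathfrak D(p,p')=H_0(p)+D_pH_0(p)\cdot(p'-p)-H_0(p').$$
This is nonnegative because $H_0$ is concave in $p$. Combining the four identities with monotonicity gives
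$$\mathbb E\int_t^T\Big(\langle\eta_s,\mathfrak D(DV_s,DV'_s)\rangle+\langle\eta'_s,\mathfrak D(DV'_s,DV_s)\rangle\Big)ds\le0.$$
If $\mathfrak D(p,p')=0$, then $p'$ minimizes $\mathfrak D(p,\cdot)$, so $D_pH_0(p)=D_pH_0(p')$. Hence $\bar\beta_s=\bar\beta'_s$ holds $\eta_s$-almost everywhere, for almost every $s$.

So $\eta$ and $\eta'$ solve the same linear Fokker–Planck equation, with the bounded Lipschitz drift $\bar\beta'$. Therefore $\eta=\eta'$. ∎

For a concrete case, let $A$ be the closed unit ball, $b=a$ and $f=-\sqrt{1-|a|^2}$. Then $H=-\sqrt{1+|p|^2}$. Take
$$g(x,m)=\psi(x)\,h(\langle m,\psi\rangle),$$
where $\psi\in C_b^\infty(\mathbb R^d)$ is nonconstant and $h$ is continuous and nondecreasing. Theorem 3.1 applies for every $\sigma_0$. If $h$ is a Cantor function on the range of $\psi$, then $g$ is neither differentiable nor Lipschitz in $m$. The master equation then has no solution of the kind required in [8] or [17].

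### 7.2. A game with several equilibria

Keep this $b$ and $f$, with $d=1$ and $\sigma_0=0$. Write $\bar m$ for the mean of $m$, and take
$$g(x,m)=-h(\bar m)\tanh x,\qquad h(r)=\operatorname{sgn}(r)\min(1,\sqrt{|r|}).$$

Start from $(t,m)$ with $\bar m=0$. For $c\in[0,1]$, let $\vartheta(c)$ be the terminal mean of the optimally controlled state when the terminal cost is $-c\tanh x$. Every solution of $c=h(\vartheta(c))$ gives an equilibrium, and $c=0$ is one solution.

The gradient of the value function solves a linear equation with bounded drift and terminal value $-c\,\operatorname{sech}^2x$. It follows that $\vartheta(c)\ge\kappa c$ for some $\kappa>0$. Thus $h(\vartheta(c))>c$ for small $c>0$, while $h\le1$. By continuity there is a second solution, so $(t,m)\notin\mathcal U$.

If instead $|\bar m|\ge1+T-t$, then $h(\bar\mu_T)=\operatorname{sgn}\bar m$ in every equilibrium, so $(t,m)\in\mathcal U$. Theorem 3.2 gives the exact rate at every flow that stays in this region, although the game has multiple equilibria elsewhere.

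## 8. Conclusions and open problems

For the class of data considered here, the large deviations of closed-loop equilibria require uniqueness of the mean field equilibrium along the flow, and no differentiability in the measure. Several questions remain.

The derivatives in Assumption R(2) serve mainly to give the embedding (2.1), which turns orthogonality of martingales into a bound summed over the players. We do not know whether they can be dispensed with. Boundedness of $b$ excludes quadratic Hamiltonians, which we treat only under Assumption M. Under Assumption R, we also do not prove the relaxed unconditional upper bound for noncompact closed sets given in [8, Theorem 3.10(iii)].

Finally, Theorem 3.2 does not cover flows that spend a positive amount of time outside $\mathcal U$. Estimate (4.2) remains valid there, but our argument no longer shows that $\Pi^n$ is small. We expect the rate at such flows to depend on which equilibria the $n$-player games select.
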